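\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\GeV}{~{\rm GeV}}
\newcommand{\MeV}{~{\rm MeV}}

\begin{document}

\begin{center}
{\bf\Large A sum rule for the decays of two light NMSSM\\[2mm]
Higgs bosons into a low-mass pseudoscalar}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We derive a sum rule in the $\mathbb Z_3$-symmetric NMSSM that ties the coupling of a light scalar $h_1$ to two pseudoscalars $a$ to the same coupling of the 125~GeV boson. It is exact at tree level, survives any phase-independent correction to the potential, and assumes no approximate symmetry. With present Higgs data it gives a lower bound on $\Gamma(h_1\to aa)$ without a parameter scan, extending a property known for benchmark points to a whole region. For $m_{h_1}=95$--100~GeV, $m_a\le10.6$~GeV and the conditions stated in the text, this width exceeds 7.7 (1.6)~MeV whenever the singlet expectation value lies between 174 and 500~GeV (1~TeV). If $h_1$ has no other exotic decays, the branching ratio exceeds 82\% (65\%). In the same regions the $b\bar b$ signal strength of $h_1$ at LEP is below 0.019 (0.037), against a reported $0.117\pm0.057$. The decay that feeds the four-tau search is therefore unavoidable there, and the scenario cannot account for the LEP excess.
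\end{abstract}

\section{Introduction}

The boson found at 125~GeV~\cite{disc} need not be the lightest scalar. In the Next-to-Minimal Supersymmetric Standard Model (NMSSM)~\cite{review} it can be the second CP-even state, $h_2$, lying above a mostly singlet state $h_1$. Two small excesses keep this possibility topical. LEP saw one in $Zb\bar b$ events near 98~GeV~\cite{LEP}, with signal strength $\mu_{b\bar b}=0.117\pm0.057$~\cite{Cao}. The LHC has another in di-photon events at 95~GeV, with $\mu_{\gamma\gamma}=0.24^{+0.09}_{-0.08}$~\cite{BHW}.

The NMSSM can also contain a very light pseudoscalar $a$. If its mass lies between the $\tau^+\tau^-$ and $b\bar b$ thresholds, scalar decays to $aa$ lead to four taus~\cite{DG,Belyaev}. Cerde\~no, Ghosh and Park~\cite{CGP} combined the two ingredients and designed a joint multi-lepton search for $h_1$ and $h_2$. They showed that 8~TeV data could begin to test two benchmark points, one with a 98~GeV scalar motivated by the LEP excess. Their signal rests on the numerical finding that ${\rm BR}(h_1\to aa)\simeq1$ at those points. Later studies of light pseudoscalars also proceed by benchmarks and scans~\cite{CGPP,Bomark}.

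Experiment has since constrained $h_2\to aa$ strongly~\cite{CMS4t,CMS2m}, but these analyses take the parent mass to be 125~GeV or more. For a lighter parent the tau channels are covered by ALEPH~\cite{ALEPH} and by an 8~TeV ATLAS search that starts at 100~GeV~\cite{ATLAS8}.

On the analytic side, Dobrescu and Matchev~\cite{DM} computed the coupling of a scalar to $aa$ when $a$ is an approximate $R$-axion. They explained its size using polar field coordinates, a device that we borrow. In the scenario of Ref.~\cite{CGP}, however, $a$ is light because sizable symmetry-breaking terms cancel in its mass. These terms do not cancel in the couplings. They are what suppresses $h_2\to aa$ at the benchmark points, and they could in principle suppress $h_1\to aa$ elsewhere. Explanations of the excesses commonly avoid the issue by taking $a$ to be heavy (see, e.g., Ref.~\cite{Choi}).

Here we show that the symmetry-breaking terms enter both couplings through one number. Eliminating it gives a sum rule, and a limit on $h_2\to aa$ becomes a \emph{lower} bound on $h_1\to aa$. To our knowledge neither the sum rule nor the bound has appeared before.

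Section~\ref{sec:rule} derives the sum rule and checks it on the benchmarks of Ref.~\cite{CGP}. Section~\ref{sec:bound} turns it into an inequality with explicit constants. The collider consequences are drawn in Sec.~\ref{sec:coll}, and Sec.~\ref{sec:concl} contains our conclusions.

\section{Higgs decays to a low-mass pseudoscalar}\label{sec:rule}

We consider the CP-conserving, $\mathbb Z_3$-symmetric model, with singlet couplings $\lambda,\kappa$ and trilinear soft terms $A_\lambda,A_\kappa$ as in Ref.~\cite{review}. Writing the neutral fields $H_u^0,H_d^0,S$ as $\rho_je^{i\theta_j}$ with $j=u,d,s$, the potential is
\begin{equation}\label{pot}
{\cal V}={\cal V}_0(\rho)-\sum_{n=1}^3w_n(\rho)\cos(q_n\cdot\theta),
\end{equation}
where
\begin{align}
w_1&=2\lambda A_\lambda\,\rho_u\rho_d\rho_s, & q_1&=(1,1,1),\nonumber\\
w_2&=2\lambda\kappa\,\rho_u\rho_d\rho_s^2, & q_2&=(1,1,-2),\label{wn}\\
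w_3&=-\tfrac23\kappa A_\kappa\,\rho_s^3, & q_3&=(0,0,3).\nonumber
\end{align}
In this section ${\cal V}_0$ is an arbitrary function of the moduli. This covers the leading top--stop correction to the Higgs mass. Constant radiative shifts of $A_\lambda$ and $A_\kappa$ are absorbed into those parameters. We omit the remaining phase-dependent loop terms and momentum-dependent corrections.

The vacuum is at $\theta_j=0$ and $\rho_j=v_j>0$, with $v_u=v\sin\beta$, $v_d=v\cos\beta$, $v=174$~GeV and $\mu=\lambda v_s$. We abbreviate
\begin{equation}
r=\frac v{v_s},\qquad x=\sin\beta\cos\beta,\qquad c=-\cos2\beta,\qquad
y_0=\frac{\kappa v_s}{A_\lambda+\kappa v_s}.
\end{equation}

A scalar $h_i$ of mass $m_i$ has components $O_{ij}$ along the three fields. Its reduced couplings to up-type fermions, down-type fermions and gauge bosons are
\begin{equation}
U_i=\frac{O_{iu}}{\sin\beta},\qquad D_i=\frac{O_{id}}{\cos\beta},\qquad
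V_i=U_i\sin^2\beta+D_i\cos^2\beta .
\end{equation}
We also write $S_i=O_{is}$ and $Y_i=U_i+D_i-V_i$.

The pseudoscalar has components $(P_u,P_d,P_s)=(P_A\cos\beta,P_A\sin\beta,P_s)$. The doublet entry of the CP-odd mass matrix is $m_A^2=\mu(A_\lambda+\kappa v_s)/x$, and the doublet--singlet entry is $\lambda v(A_\lambda-2\kappa v_s)=xr(1-3y_0)m_A^2$. Hence
\begin{equation}\label{PA}
P_A=-xr(1-3y)P_s,\qquad 1-3y\equiv\frac{(1-3y_0)\,m_A^2}{m_A^2-m_a^2}.
\end{equation}

For a coupling ${\cal V}\supset\frac12g_ih_ia^2$, it is convenient to use $\gamma_i=\sqrt2\,v\,g_i$. The width is then
\begin{equation}\label{width}
\Gamma(h_i\to aa)=\frac{\gamma_i^2}{64\pi v^2m_i}\sqrt{1-\frac{4m_a^2}{m_i^2}}\,.
\end{equation}

Our first result is that the two couplings obey
\begin{equation}\label{rule}
\boxed{\;C_2\,(\gamma_1-F_1)=C_1\,(\gamma_2-F_2)\;}
\end{equation}
with
\begin{align}
C_i&=U_i+D_i-(1+y)\,rS_i,\label{Ci}\\
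F_i&=rS_i\,(m_i^2+m_a^2-\epsilon)+(m_i^2-2m_a^2)\,P_A^2\,(Y_i-rS_i),\label{Fi}\\
\epsilon&=3y(1-y)\,xr\,P_AP_s\,m_a^2 .\label{eps}
\end{align}
These coefficients involve only masses, mixings, $\tan\beta$ and $v_s$.

To prove Eq.~(\ref{rule}), set the fields equal to $z_j+iaP_j/\sqrt2$ with $z_j$ real. Then $\rho_j=z_j+a^2P_j^2/4z_j+O(a^4)$ and $\theta_j=aP_j/\sqrt2z_j+O(a^3)$. Let ${\cal U}$ be the potential at zero phases. The expansion is ${\cal V}={\cal U}(z)+\frac12a^2{\cal M}(z)+O(a^4)$, with
\begin{equation}\label{M}
{\cal M}(z)=\sum_j\frac{P_j^2}{2z_j}\,\partial_j{\cal U}
+\frac12\sum_nw_n(z)\Big(\sum_j\frac{q_{nj}P_j}{z_j}\Big)^2 ,
\end{equation}
and $\gamma_i=v\sum_jO_{ij}\,\partial_j{\cal M}$ at $z_j=v_j$.

Define $p_n=\sum_jq_{nj}P_j/v_j$ and $T_n=\frac12w_np_n^2$. In the vacuum $\partial_j{\cal U}=0$, and the eigenvalue equations read
\begin{equation}\label{eig}
\frac12\sum_kO_{ik}\,\partial_j\partial_k{\cal U}=m_i^2O_{ij},\qquad
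\frac12\sum_nw_np_nq_{nj}=m_a^2v_jP_j .
\end{equation}
The second of these implies $T_1+T_2+T_3=m_a^2$.

We now differentiate Eq.~(\ref{M}). By Eq.~(\ref{eig}), the first sum contributes $m_i^2\,v\sum_jO_{ij}P_j^2/v_j$ to $\gamma_i$. The factors $1/z_j$ in the second sum contribute the same expression with $m_i^2$ replaced by $-2m_a^2$. The monomials $w_n$ contribute
\[
(T_1+T_2)(U_i+D_i)+(T_1+2T_2+3T_3)\,rS_i .
\]
With $K=T_1+T_2$, the total is
\begin{equation}\label{gam}
\gamma_i=(m_i^2-2m_a^2)\big(rS_iP_s^2+P_A^2Y_i\big)+K(U_i+D_i)+rS_i\,(3m_a^2-K-T_1).
\end{equation}

The quantities $K$ and $T_1$ are not independent. Equation~(\ref{PA}) gives $p_1=3yP_s/v_s$ and $p_2=-3(1-y)P_s/v_s$. Multiplying the $j=u$ component of the CP-odd equation in (\ref{eig}) by $p_1p_2$ gives
\[
T_1p_2+T_2p_1=m_a^2\,v\,xP_A\,p_1p_2,
\]
which is $T_1=yK+\epsilon$. Inserting this and $P_s^2=1-P_A^2$ in Eq.~(\ref{gam}), we obtain
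\begin{equation}\label{line}
\gamma_i=F_i+KC_i .
\end{equation}
The same $K$ appears for both scalars, and eliminating it proves Eq.~(\ref{rule}).

The meaning is clearest for $r\ll1$ and $U_i\simeq D_i$. In terms of the singlet--doublet mixing angle, $V_1=\sin\vartheta$, the leading terms are
\begin{equation}\label{simple}
g_1\cos\vartheta-g_2\sin\vartheta\simeq
\frac{m_1^2\cos^2\vartheta+m_2^2\sin^2\vartheta+m_a^2}{\sqrt2\,v_s}.
\end{equation}
The right-hand side is a sum of positive terms. A suitable $K$ can remove either coupling, but not both. The Goldstone limit of Ref.~\cite{DM} is the special case $K=m_a=0$.

As a check, Table~\ref{tab:bp} evaluates Eq.~(\ref{line}) for the two benchmark points of Ref.~\cite{CGP}. We use their published masses and compositions, $m_A\simeq m_{a_2}$, and
\[
K\simeq9\lambda\kappa v^2x(1-y)P_s^2,
\]
which follows from $T_2=(1-y)K-\epsilon$. The signs of the $O_{ij}$ are fixed by orthogonality and by Eq.~(\ref{heavy}) below.

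At both points $F_2$ and $KC_2$ nearly cancel, leaving a width comparable to or above $\Gamma(h_2\to ZZ^\ast)\simeq0.1$~MeV. For $h_1$ the two terms add, and $aa$ dominates. Both features agree with the numerical results reported in Ref.~\cite{CGP}.

\begin{table}[t]
\centering\small
\begin{tabular}{c|cc|cc|ccc|cc|cc}
\hline
 & $r$ & $y$ & $C_1$ & $C_2$ & $F_1$ & $F_2$ & $K$ & $\gamma_1$ & $\gamma_2$ & $\Gamma_1$ & $\Gamma_2$\\
\hline
BP1 & 0.402 & 0.071 & 0.85 & 1.87 & 3.45 & $-2.76$ & 1.61 & 4.81 & 0.25 & 39 & 0.08\\
BP2 & 0.403 & 0.043 & 0.81 & 1.86 & 1.43 & $-2.67$ & 1.21 & 2.40 & $-0.43$ & 15 & 0.24\\
\hline
\end{tabular}
\caption{Equation~(\ref{line}) at the benchmark points of Ref.~\cite{CGP}. $F_i$, $K$ and $\gamma_i$ are in units of $10^3\GeV^2$, and $\Gamma_i=\Gamma(h_i\to aa)$ is in MeV. The values of $\gamma_2$ and $\Gamma_2$ result from a cancellation and are only indicative.}
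\label{tab:bp}
\end{table}

\section{Experimental constraints and the parameter region}\label{sec:bound}

To obtain a bound valid for a whole region we must control the heavy doublet. Let $M^2$ be the CP-even mass matrix in the Higgs basis $(h,H,s)$~\cite{Carena}. In this basis $h_i$ has components $(V_i,N_i,S_i)$, with $N_i=x(D_i-U_i)$. We assume the following.
\begin{itemize}
\item[(A)] $\tan\beta\ge2$, $v_s\ge v$, $m_A\ge600$~GeV and $|y_0|\le1/4$.
\item[(B)] The radiative part of ${\cal V}_0$ depends only on $\rho_u$ and $\rho_d$, with $|M^2_{hH}|\le x\,(180\GeV)^2$ and $|M^2_{HH}-m_A^2|\le(100\GeV)^2$.
\item[(C)] $2m_a<m_1<m_2$, $124\le m_2/{\rm GeV}\le126$ and $V_2^2\ge0.9$.
\end{itemize}
The parameters $\lambda$, $\kappa$, $A_\lambda$ and $A_\kappa$ are otherwise free and may have either sign.

The condition on $y_0$ is equivalent to $m_A^2\sin2\beta\ge8|\mu\kappa v_s|$, and both benchmarks satisfy it comfortably. The inequalities in (B) hold for $|\lambda|\le0.7$ when a top--stop term of up to $(125\GeV)^2$ is added to $M^2_{uu}$. Condition (C) represents the present coupling measurements~\cite{ATLASc,CMSc}, which no longer favour the 20\% mixing of the benchmarks. We choose the signs $S_1>0$ and $V_2>0$.

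Under (A)--(C), our second result is
\begin{equation}\label{ineq}
|\gamma_1|+(0.37+0.61r)\,|\gamma_2|\ \ge\
r\,(0.947-0.07r^2)\,m_1^2-0.12\,r\,(r+0.002)^2m_2^2-P_A^2\bar B,
\end{equation}
where
\begin{equation}\label{Bbar}
\bar B=(0.34+0.42r)(m_2^2-m_1^2)+(0.016+0.5r)\,m_1^2+(0.05+0.16r)\,m_2^2 .
\end{equation}
We prove it in three steps.

\paragraph{The heavy doublet.}
Condition (A) gives $r\le1$, $x\le0.4$, $c^2\ge0.36$ and $xc\le1/4$. Since $m_a<63$~GeV, Eqs.~(\ref{PA}) and (\ref{eps}) imply
\begin{equation}\label{small}
|y-y_0|\le0.007,\qquad P_A^2\le0.51\,r^2,\qquad|\epsilon|\le0.2\,m_a^2 .
\end{equation}
By (B), the entry $M^2_{Hs}$ keeps its tree-level value,
\[
M^2_{Hs}=-\lambda vc\,(A_\lambda+2\kappa v_s)=-xc\,r\,(1+y_0)\,m_A^2 .
\]
The $H$ row of the eigenvalue equation is therefore
\begin{equation}\label{heavy}
D_i-U_i=-\eta_iV_i+k_i(1+y_0)\,c\,rS_i,
\end{equation}
with
\[
\eta_i=\frac{M^2_{hH}}{x(M^2_{HH}-m_i^2)},\qquad k_i=\frac{m_A^2}{M^2_{HH}-m_i^2}.
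\]
Our conditions give $|\eta_i|\le0.1$ and $0.97\le k_i\le1.08$. It follows that
\begin{equation}\label{N}
|N_i|\le0.04|V_i|+0.34\,r|S_i| .
\end{equation}

Put $\ell_i=c^2k_i(1+y_0)$ and use $U_i+D_i=2V_i+c(D_i-U_i)$. Then
\begin{align}
C_i&=\alpha_iV_i-\nu_i\,rS_i,\qquad \alpha_i=2-c\eta_i,\qquad \nu_i=1+y-\ell_i,\label{Cexp}\\
\delta_i&\equiv Y_i-rS_i-\tfrac12C_i=\tfrac12\big[-c\eta_iV_i+(\ell_i-1+y)\,rS_i\big].\label{delta}
\end{align}
The ranges above give $1.9\le\alpha_i\le2.1$ and $|\ell_i-1+y|\le1$. Writing $\nu_i=(1+y_0)(1-c^2k_i)+y-y_0$ shows that $|\nu_i|\le0.83$.

\paragraph{The light mixing.}
Orthogonality and (C) give $|V_1|,|S_2|\le\sqrt{0.1}$. Equations~(\ref{N})--(\ref{delta}) then yield
\begin{align}
|N_1|&\le0.013+0.34r, & |N_2|&\le0.04+0.11r,\nonumber\\
|C_1|&\le0.665+0.83r, & C_2&\ge1.80-0.263r\ge1.53,\label{list}\\
|\delta_1|&\le0.016+0.5r, & |\delta_2|&\le0.05+0.16r .\nonumber
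\end{align}
For $0\le r\le1$ these imply
\begin{equation}\label{ratio}
|C_1|/C_2\le0.37+0.61r,\qquad S_1\ge0.947-0.07r^2\ge0.877 .
\end{equation}
The first inequality compares a convex function with its chord. The second follows from $S_1^2=1-V_1^2-N_1^2$. Finally, $|U_1|$ and $|D_1|$ are at most $|V_1|+|D_1-U_1|$, so
\begin{equation}\label{Dbar}
|U_1|,\ |D_1|,\ |V_1|\ \le\ \bar D\equiv0.35+1.35r .
\end{equation}

\paragraph{The sum rule.}
With $\tilde m_i^2=m_i^2+m_a^2-\epsilon$, Eq.~(\ref{rule}) becomes
\begin{equation}\label{split}
\gamma_1-\frac{C_1}{C_2}\gamma_2
=rS_1\tilde m_1^2-\frac{C_1S_2}{C_2}\,r\tilde m_2^2+P_A^2B,
\end{equation}
where
\[
B=\tfrac12(m_1^2-m_2^2)\,C_1+(m_1^2-2m_a^2)\,\delta_1-\frac{C_1}{C_2}(m_2^2-2m_a^2)\,\delta_2 .
\]
Equations~(\ref{list}) and (\ref{ratio}) give $|B|\le\bar B$. Equation~(\ref{small}) gives $\tilde m_1^2\ge m_1^2$ and $0<\tilde m_2^2\le1.3\,m_2^2$.

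The middle term of Eq.~(\ref{split}) could threaten the bound, but it is almost sign-definite. Orthogonality gives $V_1=-(S_1S_2+N_1N_2)/V_2$, and hence
\begin{equation}
-C_1S_2=\frac{\alpha_1S_1}{V_2}S_2^2+LS_2\ \ge\ -\frac{V_2L^2}{4\alpha_1S_1},
\qquad L=\nu_1rS_1+\frac{\alpha_1N_1N_2}{V_2}.
\end{equation}
By Eq.~(\ref{list}), $|L|\le0.95\,(r+0.002)$. The middle term is therefore at least
\[
-\frac{1.3\times0.95^2}{4\times1.9\times0.877\times1.53}\;r\,(r+0.002)^2m_2^2
\ \ge\ -0.12\,r\,(r+0.002)^2m_2^2 .
\]
The triangle inequality and Eq.~(\ref{ratio}) complete the proof of Eq.~(\ref{ineq}).

\medskip
We now specialize to the two light Higgs scenario near the excesses:
\begin{itemize}
\item[(D)] $95\le m_1/{\rm GeV}\le100$, $m_a\le10.6$~GeV and $P_A^2\le0.04$.
\end{itemize}
The last requirement says that $a$ is at least 96\% singlet. By Eq.~(\ref{small}) it is automatic for $v_s\ge625$~GeV.

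The right-hand side of Eq.~(\ref{ineq}) is smallest for $m_1=95$~GeV and $m_2=126$~GeV. There $\bar B\le(3270+9940r)\GeV^2$. Using $P_A^2\le0.51r^2$ for $r\le0.28$ and $P_A^2\le0.04$ above that value, we find $P_A^2\bar B\le870\,r\GeV^2$. Thus
\begin{equation}\label{main}
\boxed{\;|\gamma_1|+(0.37+0.61r)\,|\gamma_2|\ \ge\ r\,(7660-2540r^2)\GeV^2\;}
\end{equation}

Equation~(\ref{ineq}) also applies for $m_1<m_2/2$, the second scenario of Ref.~\cite{CGP}. Its worst-case constants are too weak to be useful there, and Eq.~(\ref{rule}) should be used directly.

\section{Collider signals}\label{sec:coll}

Equation~(\ref{main}) says that at least one of the two scalars couples substantially to $aa$. The data limit how much of this can fall on $h_2$. ATLAS bounds its branching ratio to undetected states by 12\%~\cite{ATLASc}. CMS~\cite{CMS2m} finds
\[
\frac{\sigma}{\sigma_{\rm SM}}\,{\rm BR}(h_2\to aa\to\mu\mu\tau\tau)<(0.5\text{--}2.7)\times10^{-4}
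\]
for $m_a$ between 3.6 and 21~GeV. Since $\Gamma(a\to\mu\mu)/\Gamma(a\to\tau\tau)\ge m_\mu^2/m_\tau^2$, even the weakest of these values gives ${\rm BR}(h_2\to aa)<9\%$ when ${\rm BR}(a\to\tau\tau)\ge0.75$ and $\sigma\ge0.8\,\sigma_{\rm SM}$.

We therefore take $\Gamma(h_2\to aa)\le0.6$~MeV, a branching ratio of about 13\%. We also quote results for 0.04~MeV, or about 1\%, which represents the strongest direct limits. By Eq.~(\ref{width}) these mean $|\gamma_2|\le685$ and $177\GeV^2$, respectively. Equation~(\ref{main}) then gives
\begin{equation}\label{gmin}
\frac{|\gamma_1|}{{\rm GeV}^2}\ \ge\
\begin{cases}
7240r-2540r^3-255, & \Gamma(h_2\to aa)\le0.6\MeV,\\
7550r-2540r^3-66, & \Gamma(h_2\to aa)\le0.04\MeV .
\end{cases}
\end{equation}

Let $\Gamma_{\rm SM}$ be the width of a standard Higgs boson of mass $m_1$. In the range (D) it is below $2.6\times10^{-5}m_1$, and more than 85\% of it comes from $b\bar b$ and $\tau^+\tau^-$~\cite{YR4}. The lower bound on $|\gamma_1|/m_1$ implied by Eq.~(\ref{ineq}) grows with $m_1$, so the worst case is again $m_1=95$~GeV. Writing $\gamma_1^{\rm min}$ for the bound in Eq.~(\ref{gmin}), we have
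\begin{equation}\label{R}
R\equiv\frac{\Gamma(h_1\to aa)}{\bar D^2\,\Gamma_{\rm SM}}
\ \ge\ \left(\frac{\gamma_1^{\rm min}}{1211\GeV^2\times\bar D}\right)^2 .
\end{equation}
Here $\gamma_1^{\rm min}$ is concave in $r$ and $\bar D$ is linear. Both $\gamma_1^{\rm min}$ and $\gamma_1^{\rm min}/\bar D$ therefore take their minimum over any interval at an endpoint. Evaluating the endpoints gives Table~\ref{tab:res}, whose last three columns we now explain.

\begin{table}[t]
\centering\small
\begin{tabular}{cc|ccc|ccc}
\hline
$v_s$ & $\Gamma(h_2\to aa)$ & $|\gamma_1|$ & $\Gamma(h_1\to aa)$ & $R$ & BR$(h_1\to aa)$ & $\mu_{b\bar b}$ & $\mu_{\gamma\gamma}/(\xi_g\xi_\gamma)^2$\\
(GeV) & (MeV) & (GeV$^2$) & (MeV) & & & & \\
\hline
174--500 & $\le0.6$ & $\ge2150$ & $\ge7.7$ & $\ge4.6$ & $\ge82\%$ & $\le0.019$ & $\le0.32$\\
174--1000 & $\le0.6$ & $\ge990$ & $\ge1.6$ & $\ge1.9$ & $\ge65\%$ & $\le0.037$ & $\le1.5$\\
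174--1500 & $\le0.6$ & $\ge580$ & $\ge0.56$ & $\ge0.89$ & $\ge47\%$ & $\le0.058$ & $\le4.4$\\
174--2000 & $\le0.04$ & $\ge585$ & $\ge0.57$ & $\ge1.0$ & $\ge50\%$ & $\le0.055$ & $\le4.3$\\
\hline
\end{tabular}
\caption{Bounds that hold at every point satisfying (A)--(D). The first two columns are inputs. Only the branching-ratio column assumes that $h_1$ has no other exotic decays.}
\label{tab:res}
\end{table}

\paragraph{The four-tau signal.}
Suppose that the other decays of $h_1$ sum to at most $\bar D^2\Gamma_{\rm SM}$. By Eq.~(\ref{Dbar}), this is the expected situation when there are no neutralino decays or large sparticle loops. Then ${\rm BR}(h_1\to aa)\ge R/(1+R)$. With $\xi_g$ the reduced coupling of $h_1$ to gluons,
\begin{equation}\label{sig}
\sigma(gg\to h_1\to aa\to4\tau)\ \ge\
\frac R{1+R}\;\xi_g^2\;{\rm BR}^2(a\to\tau^+\tau^-)\;\sigma_{\rm SM}(m_1).
\end{equation}
For $v_s\le1$~TeV the signal is thus at least 65\% of the value obtained by setting ${\rm BR}(h_1\to aa)=1$. No choice of trilinear terms can hide it.

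The simulation of Ref.~\cite{CGP} consequently applies far beyond its benchmarks. Their BP1 gives about 16 selected $h_1$ events in 25~fb$^{-1}$ at 8~TeV, for $\xi_g^2\,{\rm BR}(h_1\to aa)\simeq0.17$. As a simple rescaling estimate, any point in our region with the same masses, the same ${\rm BR}(a\to\tau^+\tau^-)$, $v_s\le1$~TeV and $\xi_g^2=0.1$ gives about six events or more.

\paragraph{The LEP excess.}
The total width of $h_1$ is at least $0.85D_1^2\Gamma_{\rm SM}+\Gamma(h_1\to aa)$. Hence
\begin{equation}\label{mubb}
\mu_{b\bar b}=\frac{V_1^2D_1^2\,\Gamma_{\rm SM}}{\Gamma_{\rm tot}}\ \le\ \frac{0.1}{0.85+R}.
\end{equation}
Any further decay mode only lowers this signal. For $v_s\le1$~TeV it is below a third of the reported value, and for $v_s\le1.5$~TeV it is below half. This does not exclude the region, since the excess is only a $2\sigma$ effect. It shows that the region cannot account for the excess. To reach $\mu_{b\bar b}=0.06$ with $v_s\ge v$ one needs
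\begin{equation}\label{lam}
|\lambda|<\frac{|\mu|}{1.5~{\rm TeV}} .
\end{equation}
For the value $\mu=123.5$~GeV used in Ref.~\cite{CGP}, this means $|\lambda|<0.083$.

The benchmark BP1 lies outside condition (C), but Table~\ref{tab:bp} covers it. With $V_1^2=0.196$, $D_1^2=0.65$ and $\Gamma(h_1\to aa)\simeq39$~MeV, it has $\mu_{b\bar b}<0.01$. It has the mass of the LEP excess but less than a tenth of its strength.

\paragraph{The di-photon excess.}
With $\xi_\gamma$ the reduced coupling to photons,
\begin{equation}
\mu_{\gamma\gamma}\le(\xi_g\xi_\gamma)^2\,\frac{\Gamma_{\rm SM}}{\Gamma(h_1\to aa)} .
\end{equation}
Simple mixing, $\xi_g=\xi_\gamma=V_1$, gives $\mu_{\gamma\gamma}\le0.015$ for $v_s\le1$~TeV. Reaching even the lower end of the measured range, 0.16, would require $|\xi_g\xi_\gamma|>0.32$. That is more than three times the largest value from simple mixing.

\medskip
Some upper limit on $v_s$ is unavoidable in these statements. Take $\tan\beta$ and $m_A$ large, with $xm_A^2\to\infty$ and $xm_A\to0$. Then $K$ and $P_A$ vanish, $\gamma_i=rS_i(m_i^2+m_a^2)$, and $M^2_{hs}=2\mu^2r$. For $m_1=95$~GeV, $v_s=10$~TeV and $\mu=240$~GeV this gives $V_1^2\simeq0.1$, $\Gamma(h_1\to aa)\simeq0.04$~MeV and $\mu_{b\bar b}\simeq0.08$. The LEP excess and a light pseudoscalar can therefore coexist in a very weakly coupled singlet sector, here with $\lambda\simeq0.024$.

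\section{Conclusions}\label{sec:concl}

In the $\mathbb Z_3$-symmetric NMSSM, the couplings of the two lightest scalars to a pair of pseudoscalars satisfy the sum rule~(\ref{rule}), whatever the reason for the lightness of the pseudoscalar. Each improvement in the limit on $h_2\to aa$ therefore strengthens a lower bound on $h_1\to aa$.

Under conditions (A)--(D), and in the absence of other exotic modes, present data make $aa$ the dominant decay of a 95--100~GeV scalar for all $v_s$ between 174~GeV and 1~TeV. Whatever other modes are open, that scalar yields less than a third of the LEP excess. This replaces the benchmark evidence of Ref.~\cite{CGP} with a bound over a continuous region, and it shows that the four-tau signal and the LEP interpretation are in conflict there.

Our results hold for the potential~(\ref{pot}) and do not include a complete one-loop calculation of the decays. They do not improve the acceptance or mass reconstruction of the original search, and they do not bound the production coupling $\xi_g$ from below. They do imply that, in this region, a null four-tau search at 95--100~GeV would limit $\xi_g$ with little dependence on the other Higgs-sector parameters. Extending the analyses of Refs.~\cite{CMS4t,CMS2m} to parent masses below 125~GeV would provide that test.

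\end{document}
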